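\documentclass[letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\title{Superpolynomially Many Perfect One-Factorizations of $K_{p,p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A 1-factorization of a graph is perfect if every two of its factors form a Hamilton cycle.
The largest families known for $K_{n,n}$ at infinitely many orders have about $\sqrt{n}/2$ non-isomorphic members, and those known at prime orders have a bounded number.
We show that for a prime $p \ge 5$, every union of orbits of the multiplier $-2$ modulo $p$ gives a perfect 1-factorization of $K_{p,p}$, and we determine which of these are isomorphic.
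It follows that the number of non-isomorphic perfect 1-factorizations of $K_{n,n}$ is not bounded by any polynomial in $n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{1-factorization} of a graph splits its edge set into perfect matchings, called factors, and it is \emph{perfect} if every two factors form a Hamilton cycle.
Let $P(n)$ be the number of isomorphism classes of perfect 1-factorizations of the complete bipartite graph $K_{n,n}$.
We have $P(n) = 0$ for even $n > 2$, and it is conjectured that $P(n) > 0$ for all odd $n$; see Laufer~\cite{laufer}, Wanless~\cite{wanless99} and the survey~\cite{rosa}.
Constructions are known for $n = p$, $2p-1$ and $p^2$, where $p$ is an odd prime~\cite{bmw02}.

Computer enumerations suggest that $P(n)$ grows very quickly along the odd integers: $P(7) = 2$ and $P(9) = 37$~\cite{wanless99}, while $P(11)$ is in the hundreds of thousands~\cite{aw11}.
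Much less has been proved.
Bryant, Maenhaut and Wanless~\cite{bmw02} showed in 2002 that $P(p^2) \ge \frac{p-1}{2}$, and to our knowledge this is still the best lower bound that holds for infinitely many orders.
At prime orders, their later constructions~\cite{bmw06} and that of Allsop and Wanless~\cite{aw} give a bounded number of classes.
These results leave open whether $P(n)$ outgrows every polynomial, and even whether it is unbounded on the primes.

We answer both questions affirmatively (Theorems~\ref{thm:main} and~\ref{thm:growth}).
The approach comes from Maciosowski~\cite{maciosowski}, who obtained two perfect 1-factorizations of $K_{92}$ from starters assembled out of the orbits of a small group of multipliers, and then used multipliers again to tell the two apart.
Invariant starters go back to Dinitz and Stinson~\cite{dinitz} and Ihrig, Seah and Stinson~\cite{iss}, and their bipartite analogues were used by Wanless~\cite{wanless05}.
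Our multiplier group is generated by $-2$, and on each of its orbits we choose between the maps $x \mapsto 2x$ and $x \mapsto -x$.
This pair of maps is due to Allsop and Wanless~\cite{aw}.
They proved that for $p \equiv 1, 3 \pmod 8$, using one map on the quadratic residues and the other on the non-residues gives a perfect 1-factorization.

What is new here is that the choice can be made independently on every orbit.
Multipliers reduce all the Hamilton cycle conditions to a single one, at the price of changing the chosen orbits, and we verify that condition for all choices at once.
The argument is elementary and includes the perfection result of~\cite{aw} as a special case.

\section{Main Result}\label{sec:main}

Throughout, $p \ge 5$ is a prime, $U = \langle -2 \rangle$ is the subgroup of $\Z_p^{*}$ generated by $-2$, and $t = \frac{p-1}{|U|}$ is its index.
We write $\phi$ for Euler's function.

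\begin{theorem}\label{thm:main}
For every prime $p \ge 5$,
\[
P(p) \;\ge\; \frac{1}{t} \sum_{d \mid t} \phi(d)\, 2^{t/d} - 1 \;\ge\; \frac{2^t}{t} - 1 .
\]
\end{theorem}

\begin{theorem}\label{thm:growth}\hspace{0pt}
\begin{enumerate}[label=(\alph*)]
\item There are infinitely many primes $p$ with
\[
P(p) \ge \exp\left( \exp\left( \frac{\log p}{106 \log\log p} \right) \right).
\]
In particular, $P(n)$ is not bounded by any polynomial in $n$.
\item For every $k$, the primes $p$ with $P(p) \ge k$ have positive lower density among all primes.
\end{enumerate}
\end{theorem}

We define the factorizations in Section~\ref{sec:multiplier}, prove that they are perfect in Sections~\ref{sec:gaps} and~\ref{sec:hamilton}, and classify them in Section~\ref{sec:isomorphism}.
The two theorems are deduced in Section~\ref{sec:counting}.

\subsection{Multiplier Symmetry}\label{sec:multiplier}

Take the two sides of $K_{p,p}$ to be a left and a right copy of $\Z_p$.
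We write $(x,y)$ for the edge joining the left vertex $x$ to the right vertex $y$, so that edges are points of the plane $\Z_p^2$.
A \emph{bipartite starter} is a set $S$ of $p$ edges $(x,y)$ on which each of $x$, $y$ and $y-x$ takes every value in $\Z_p$.
In other words, it is the graph of an orthomorphism of $\Z_p$.
Its translates
\[
F_i = S + (i,i), \qquad i \in \Z_p,
\]
are perfect matchings.
Each edge is a translate of the unique edge of $S$ with the same difference, so the $F_i$ form a 1-factorization.

Call $B \subseteq \Z_p^{*}$ \emph{invariant} if $-2B = B$.
The invariant sets are the unions of $U$-orbits, and there are $2^t$ of them.
For an invariant $B$ put
\[
\theta_B(x) =
\begin{cases}
2x & \text{if } x \in B,\\
-x & \text{if } x \in \Z_p \setminus B,
\end{cases}
\qquad
S_B = \{ (x, \theta_B(x)) \mid x \in \Z_p \}.
\]
We also use the map $\psi_B = -\theta_B$, which multiplies the elements of $B$ by $-2$ and fixes all other elements.

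\begin{lemma}\label{lem:starter}
If $B$ is invariant, then $S_B$ is a bipartite starter.
\end{lemma}
\begin{proof}
Multiplication by $-2$ permutes both $B$ and $\Z_p \setminus B$.
So $\psi_B$ is a permutation of $\Z_p$, and therefore $\theta_B$ is one too.
The map $x \mapsto \theta_B(x) - x$ is the identity on $B$ and multiplication by $-2$ on $\Z_p \setminus B$, so it is also a permutation.
\end{proof}

Let $\F_B$ be the 1-factorization induced by $S_B$, and let $F_i^B$ be its factors.

\begin{example}\label{ex:orbits}
For $p = 31$ we have $t = 3$, and the $U$-orbits in $\Z_{31}^{*}$ are
\begin{align*}
U  &= \{1, 2, 4, 8, 15, 16, 23, 27, 29, 30\},\\
3U &= \{3, 6, 7, 12, 14, 17, 19, 24, 25, 28\},\\
5U &= \{5, 9, 10, 11, 13, 18, 20, 21, 22, 26\}.
\end{align*}
There are eight invariant sets.
The set of quadratic residues is not among them, since $-2$ is a non-residue modulo $31$.
\end{example}

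For $c \in \Z_p^{*}$, let $\mu_c$ be the automorphism of $K_{p,p}$ that multiplies the vertices on both sides by $c$.
If $B$ is invariant, then so is $cB$.

\begin{lemma}\label{lem:multiplier}
If $B$ is invariant, then:
\begin{enumerate}[label=(\alph*)]
\item $\mu_c(F_i^B) = F_{ci}^{cB}$ for all $c \in \Z_p^{*}$ and $i \in \Z_p$;
\item for $i \ne j$ we have $F_i^B \cup F_j^B \cong F_0^{C} \cup F_1^{C}$, where $C = (j-i)^{-1}B$.
\end{enumerate}
\end{lemma}
\begin{proof}
The definition gives $\theta_{cB}(cx) = c\,\theta_B(x)$, so $\mu_c(S_B) = S_{cB}$, and (a) follows.
For (b), translate both sides by $-i$ and then apply (a) with $c = (j-i)^{-1}$.
\end{proof}

Thus the multipliers in $U$ are automorphisms of each $\F_B$, while the other multipliers permute these factorizations among themselves.
By part (b), all of them are perfect as soon as $F_0^B \cup F_1^B$ is a Hamilton cycle for every invariant $B$.

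\subsection{Gaps}\label{sec:gaps}

Fix a nonempty invariant set $B$, and arrange $\Z_p$ on a circle in the order $0, 1, \ldots, p-1$.
The elements of $B$ cut the circle into $|B|$ arcs, which we call \emph{gaps}.
Formally, for $b \in B$ let $g$ be the least positive integer with $b + g \in B$.
Then $I = [b, b+g]$ is the gap with \emph{left end} $b$, \emph{right end} $b+g$ and \emph{length} $|I| = g$.
A gap is \emph{odd} or \emph{even} according to the parity of its length.
The lengths add up to $p$, so at least one gap is odd.

Every element of $B$ is the left end of exactly one gap and the right end of exactly one gap.
We can therefore define two permutations $\alpha$ and $\beta$ of the set of gaps as follows.
If $I$ has right end $r$, then
\[
\alpha(I) \text{ has left end } -2r,
\qquad
\beta(I) \text{ has left end } -r/2,
\]
where the division is in $\Z_p$.
The construction works because the composition $\alpha\beta$, in which $\beta$ is applied first, has a very simple form.

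\begin{lemma}\label{lem:gaps}
Let $J$ be a gap.
\begin{enumerate}[label=(\alph*)]
\item If $J$ is even, then $\alpha\beta(J) = J$ and $|\beta(J)| = |J|/2$.
\item If $J$ is odd, then $\alpha\beta(J)$ is the predecessor of $J$ in the cyclic order of the odd gaps.
In particular, $\alpha\beta$ permutes the odd gaps in a single cycle.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r$ be the right end of $J$, and let $h = |\beta(J)|$.
Since $B$ is invariant, for every integer $j$ we have
\[
-r/2 + j \in B \iff r - 2j \in B .
\]
Hence $2h$ is the least positive even integer $s$ with $r - s \in B$.
The right end of $\beta(J)$ is $-r/2 + h$, so the left end of $\alpha\beta(J)$ is $r - 2h$.

Now go backwards around the circle from $r$, making as many turns as needed, and list the gaps encountered as $J_0 = J, J_1, J_2, \ldots$.
Put $s_k = |J_0| + \cdots + |J_k|$.
The positive integers $s$ with $r - s \in B$ are exactly $s_0 < s_1 < \cdots$, and $r - s_k$ is the left end of $J_k$.
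Therefore $2h = s_k$ and $\alpha\beta(J) = J_k$, where $k$ is the least index for which $s_k$ is even.

If $J$ is even, then $k = 0$, which gives (a).
If $J$ is odd, then $k$ is the least positive index for which $J_k$ is odd, which gives (b).
When $J$ is the only odd gap, this $J_k$ is $J$ itself.
\end{proof}

By part (a), $\beta$ agrees with $\alpha^{-1}$ on even gaps and halves their lengths.
A length cannot be halved indefinitely, so every cycle of $\alpha$ contains an odd gap.
Cut the cycles of $\alpha$ immediately before each odd gap.
This partitions the gaps into sequences
\[
I_0,\quad I_1 = \alpha(I_0),\quad \ldots,\quad I_k = \alpha(I_{k-1}) \qquad (k \ge 0),
\]
in which $I_0$ is odd, $I_1, \ldots, I_k$ are even, and $\alpha(I_k)$ is odd.
We call such a sequence a \emph{tower}, and $I_k$ its \emph{top}.

\begin{lemma}\label{lem:towers}
In every tower, $\beta(I_j) = I_{j-1}$ for $1 \le j \le k$.
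Moreover, $\beta$ maps the odd gaps bijectively onto the tops of the towers.
\end{lemma}
\begin{proof}
The first claim holds because $\beta = \alpha^{-1}$ on even gaps.
A gap is a top exactly when its image under $\alpha$ is odd.
By Lemma~\ref{lem:gaps}, $\alpha\beta(J)$ is odd exactly when $J$ is odd, and the second claim follows.
\end{proof}

\begin{example}\label{ex:towers}
Take $B = U$ in Example~\ref{ex:orbits}.
The ten gaps form five towers, shown here one to a row.
\[
\begin{array}{lll}
{[1,2]}   & {[27,29]} & {[4,8]}\\
{[8,15]}  &           & \\
{[15,16]} & {[30,1]}  & \\
{[16,23]} &           & \\
{[29,30]} & {[2,4]}   & {[23,27]}
\end{array}
\]
For $J = [15,16]$, the gap $\beta(J) = [23,27]$ is the top of the last tower.
Its image under $\alpha$ is $[8,15]$, the odd gap before $J$.
\end{example}

\subsection{Hamilton Cycles}\label{sec:hamilton}

We now trace $F_0^B \cup F_1^B$.
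It goes down one tower, climbs back up, and then passes to another tower according to Lemma~\ref{lem:gaps}~(b).

\begin{lemma}\label{lem:perfect}
If $B$ is invariant, then $\F_B$ is perfect.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:multiplier}~(b), it is enough to show that $F_0^B \cup F_1^B$ is a Hamilton cycle for every invariant $B$.
Write $\psi = \psi_B$.
Give the left vertex $x$ the label $x^{+}$, and the right vertex $y$ the label $(1-y)^{-}$.
Direct the edges of $F_0^B$ from left to right and those of $F_1^B$ from right to left, and let $\pi$ send each vertex to its successor.
The edges of $F_0^B$ are $(z, -\psi(z))$ and those of $F_1^B$ are $(z+1, 1-\psi(z))$, so
\begin{equation}\label{eq:walk}
\pi(x^{+}) = (\psi(x) + 1)^{-},
\qquad
\pi(x^{-}) = (\psi^{-1}(x) + 1)^{+}.
\end{equation}
We must show that $\pi$ is a single cycle.

For $x \notin B$, the permutation $\pi$ adds $1$ to $x$ and changes the sign.
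If $B$ is empty, this is a cycle of length $2p$, because $p$ is odd.
Otherwise it shows that every cycle of $\pi$ meets the set $X = \{b^{+}, b^{-} \mid b \in B\}$.
Let $\rho$ be the permutation of $X$ that sends each vertex to the next vertex of $X$ on its cycle of $\pi$.
It suffices to prove that $\rho$ is a single cycle.

For a gap $I$ with right end $r$, write $I^{+}$ and $I^{-}$ for $r^{+}$ and $r^{-}$.
By~\eqref{eq:walk}, the walk from $I^{+}$ crosses the gap $\alpha(I)$ and reaches its right end after $|\alpha(I)|$ steps.
In the same way, the walk from $I^{-}$ reaches the right end of $\beta(I)$ after $|\beta(I)|$ steps.
Each step changes the sign, so
\begin{align*}
\rho(I^{+}) &=
\begin{cases}
\alpha(I)^{+} & \text{if } \alpha(I) \text{ is even},\\
\alpha(I)^{-} & \text{if } \alpha(I) \text{ is odd},
\end{cases}\\
\rho(I^{-}) &=
\begin{cases}
\beta(I)^{-} & \text{if } \beta(I) \text{ is even},\\
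\beta(I)^{+} & \text{if } \beta(I) \text{ is odd}.
\end{cases}
\end{align*}

Let $J$ be an odd gap, and let $I_0, \ldots, I_k$ be the tower with top $\beta(J)$.
By these rules and Lemma~\ref{lem:towers}, consecutive vertices under $\rho$ are
\begin{equation}\label{eq:tower}
J^{-},\quad I_k^{-}, \ldots, I_1^{-},\quad I_0^{+}, \ldots, I_k^{+},\quad (\alpha\beta(J))^{-},
\end{equation}
where the list $I_k^{-}, \ldots, I_1^{-}$ is empty if $k = 0$.
By Lemma~\ref{lem:gaps}~(b), the sequences~\eqref{eq:tower} for the different odd gaps $J$ join up into one cycle of $\rho$.
This cycle contains $J^{-}$ for every odd $J$.
By Lemma~\ref{lem:towers} every tower occurs in one of the sequences, so the cycle also contains $I^{-}$ for every even $I$ and $I^{+}$ for every $I$.
Hence it is all of $X$.
\end{proof}

\begin{example}\label{ex:cycle}
For $p = 31$ and $B = U$, the cycle $F_0^B \cup F_1^B$ visits the left vertices in the order
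\begin{gather*}
0, 16, 1, 17, 19, 21, 23, 18, 20, 22, 5, 7, 28, 2, 29, 6,\\
8, 24, 26, 3, 30, 4, 25, 27, 10, 12, 14, 9, 11, 13, 15.
\end{gather*}
\end{example}

\subsection{Isomorphism}\label{sec:isomorphism}

An \emph{isomorphism} between two 1-factorizations of $K_{p,p}$ is an automorphism of the graph that takes the factors of one to the factors of the other.
It is allowed to exchange the sides.
For complete graphs, Ihrig~\cite{ihrig} gave conditions under which starters inducing isomorphic 1-factorizations must differ by a multiplier.
We prove the corresponding statement for the starters $S_B$, using the standard Sylow argument for cyclic structures of prime order.

Call an invariant set \emph{proper} if it is neither $\emptyset$ nor $\Z_p^{*}$.
Let $\Gamma_B$ be the group of automorphisms of $\F_B$ that preserve each side.
Let $\tau$ be the map that adds $1$ to every vertex, and put $T = \langle \tau \rangle \le \Gamma_B$.

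\begin{lemma}\label{lem:lines}
If $B$ is proper, then exactly two lines of the affine plane $\Z_p^2$ contain three or more points of $S_B$, namely $y = 2x$ and $y = -x$.
\end{lemma}
\begin{proof}
These two lines are distinct because $p \ne 3$.
They cover $S_B$, so any other line contains at most two points of $S_B$.
Each of them contains the origin and at least $|U| \ge 2$ further points of $S_B$.
\end{proof}

\begin{lemma}\label{lem:sylow}
An invariant set $B$ is proper if and only if $T$ is a Sylow $p$-subgroup of $\Gamma_B$.
\end{lemma}
\begin{proof}
If $B$ is not proper, then the factors of $\F_B$ are the lines of a parallel class.
So $\Gamma_B$ contains all $p^2$ translations of the plane, and $T$ is not a Sylow subgroup.

Conversely, suppose that $T$ is not a Sylow subgroup.
Then it lies in a subgroup $H \le \Gamma_B$ of order $p^2$, which is necessarily abelian.
There are only $p$ factors, so some non-identity $g \in H$ fixes $F_0^B = S_B$.
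Since $g$ commutes with $\tau$, it adds a constant $e$ to every left vertex and a constant $e'$ to every right vertex, where $(e,e') \ne (0,0)$.
A set of $p$ points that is invariant under a nonzero translation is a line.
Thus $S_B$ is a line, and $B$ is not proper by Lemma~\ref{lem:lines}.
\end{proof}

\begin{lemma}\label{lem:isomorphism}
If $B$ and $C$ are invariant and $B$ is proper, then $\F_B$ and $\F_C$ are isomorphic if and only if $C = cB$ for some $c \in \Z_p^{*}$.
\end{lemma}
\begin{proof}
If $C = cB$, then $\mu_c$ is an isomorphism by Lemma~\ref{lem:multiplier}~(a).

Now let $f$ be any isomorphism from $\F_B$ to $\F_C$.
Then $f \Gamma_B f^{-1} = \Gamma_C$.
By Lemma~\ref{lem:sylow}, both $fTf^{-1}$ and $T$ are Sylow $p$-subgroups of $\Gamma_C$, and $C$ is proper.
Sylow subgroups are conjugate, so after composing $f$ with an element of $\Gamma_C$ we may assume that $f \tau f^{-1} = \tau^{c}$ for some $c \in \Z_p^{*}$.
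After composing further with an element of $T$, we may also assume that $f(S_B) = S_C$.

The relation $f\tau = \tau^c f$ says that on each side $f$ is an affine map with slope $c$.
Hence, for some $e, e' \in \Z_p$, it acts on edges as
\[
(x,y) \mapsto (cx + e,\; cy + e')
\qquad\text{or}\qquad
(x,y) \mapsto (cy + e,\; cx + e'),
\]
according to whether it preserves or exchanges the sides.
In either case it takes lines to lines, so by Lemma~\ref{lem:lines} it permutes the lines $y = 2x$ and $y = -x$.
It therefore fixes their common point, and $e = e' = 0$.
The second map takes the line $y = 2x$ to the line $y = x/2$, which is impossible because $1/2 \notin \{2, -1\}$ when $p \ne 3$.
Thus $f = \mu_c$.
Then $S_C = S_{cB}$, and so $C = cB$.
\end{proof}

\subsection{Counting}\label{sec:counting}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The invariant sets correspond to the subsets of the cyclic group $\Z_p^{*}/U$ of order $t$, which acts on them by multiplication.
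For each $d \mid t$ this group has $\phi(d)$ elements of order $d$, and each of them fixes $2^{t/d}$ subsets.
By the orbit-counting lemma, the number of orbits is
\[
N = \frac{1}{t}\sum_{d \mid t} \phi(d)\, 2^{t/d}.
\]
Two of the orbits are $\{\emptyset\}$ and $\{\Z_p^{*}\}$.
By Lemmas~\ref{lem:perfect} and~\ref{lem:isomorphism}, representatives of the other $N-2$ orbits give pairwise non-isomorphic perfect 1-factorizations, and $\F_\emptyset$ is a further one.
Hence $P(p) \ge N - 1$.
\end{proof}

It remains to find primes for which $t$ is large.
For this we use the following case of a theorem of Stewart.

\begin{lemma}[Stewart~\cite{stewart}]\label{lem:stewart}
For every sufficiently large integer $m$, the largest prime factor of $2^m - 1$ exceeds
\[
m \exp\left( \frac{\log m}{104 \log\log m} \right).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]\hspace{0pt}
\begin{enumerate}[label=(\alph*)]
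\item
Let $m$ be large, and let $p$ be the largest prime factor of $2^m - 1$.
By Lemma~\ref{lem:stewart} we have $p > m$, so infinitely many primes arise in this way.
Since $(-2)^{2m} \equiv 1 \pmod p$,
\[
t \ge \frac{p-1}{2m} \ge \frac{p}{3m}.
\]
If $m \le p^{0.99}$, then $t \ge p^{0.01}/3$.
If $m > p^{0.99}$, then Lemma~\ref{lem:stewart} gives
\[
t \ge \frac13 \exp\left( \frac{\log m}{104 \log\log m} \right)
\ge \frac13 \exp\left( \frac{0.99 \log p}{104 \log\log p} \right).
\]
As $0.99/104 > 1/106$, in both cases
\[
\frac{t}{2} \ge \exp\left( \frac{\log p}{106 \log\log p} \right)
\]
once $m$ is large enough.
For large $t$, Theorem~\ref{thm:main} gives $P(p) \ge e^{t/2}$, which proves the bound.

\item
Choose $\ell$ such that $2^{s}/s - 1 \ge k$ for all $s \ge \ell$.
By Chebotarev's density theorem, a positive proportion of all primes split completely in the splitting field of $X^{\ell} + 2$ over $\mathbb{Q}$.
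With finitely many exceptions, such a prime $p$ satisfies $p \equiv 1 \pmod{\ell}$, and $-2$ is an $\ell$th power modulo $p$.
Then $U$ lies in the subgroup of index $\ell$ of $\Z_p^{*}$.
So $t \ge \ell$, and $P(p) \ge k$ by Theorem~\ref{thm:main}.\qedhere
\end{enumerate}
\end{proof}

The bound of Theorem~\ref{thm:main} is already large at some small primes.
\begin{center}
\begin{tabular}{rrrr}
\toprule
$p$ & $|U|$ & $t$ & lower bound on $P(p)$ \\
\midrule
$31$   & $10$ & $3$   & $3$ \\
$43$   & $7$  & $6$   & $13$ \\
$127$  & $14$ & $9$   & $59$ \\
$241$  & $24$ & $10$  & $107$ \\
$257$  & $16$ & $16$  & $4115$ \\
$683$  & $11$ & $62$  & $7 \cdot 10^{16}$ \\
$2731$ & $13$ & $210$ & $7 \cdot 10^{60}$ \\
$8191$ & $26$ & $315$ & $2 \cdot 10^{92}$ \\
\bottomrule
\end{tabular}
\end{center}

\subsection{Latin Squares}\label{sec:latin}

Each row of a Latin square of order $n$ matches columns to symbols, so the rows form a 1-factorization of $K_{n,n}$.
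The square is \emph{row-Hamiltonian} if this 1-factorization is perfect.
The terms \emph{column-Hamiltonian} and \emph{symbol-Hamiltonian} are defined in the same way.
Allsop and Wanless~\cite{aw} found the first infinite family of squares with exactly two of these three properties, consisting of one square for each prime $p \equiv 1, 3 \pmod 8$ other than $3$ and $19$.
At the primes in the proof of Theorem~\ref{thm:growth}~(a), the next result gives superpolynomially many.

\begin{theorem}\label{thm:latin}
If $t \ge 10$, then there are at least $2^{t-5}/t$ pairwise non-isotopic Latin squares of order $p$ that are row-Hamiltonian and column-Hamiltonian but not symbol-Hamiltonian.
\end{theorem}
\begin{proof}
For an invariant $B$, let $L_B$ have the symbol $i + \theta_B(x - i)$ in row $i$ and column $x$.
Its rows are the factors of $\F_B$, so it is a row-Hamiltonian Latin square.
Put $C = -(\Z_p^{*} \setminus B)$, which is also invariant.
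Then $z + \theta_B(-z) = \theta_C(z)$ for all $z$, so the transpose of $L_B$ is $L_C$.
Hence $L_B$ is column-Hamiltonian.

In row $i$, the symbol $s$ lies in column $(i+s)/2$ if $i - s \in B$, and in column $2i - s$ otherwise.
Suppose that for some $j$
\begin{equation}\label{eq:pattern}
j,\ j+4 \notin B
\qquad\text{and}\qquad
j+1,\ j+2,\ j+3 \in B .
\end{equation}
Since $4 \in U$, neither $j/4$ nor $(j+4)/4$ lies in $B$.
So the following three rows are distinct, and they contain the symbols $0$ and $1$ in the columns shown.
\begin{center}
\begin{tabular}{ccc}
\toprule
row & column of $0$ & column of $1$ \\
\midrule
$j+2$     & $(j+2)/2$ & $(j+3)/2$ \\
$j+3$     & $(j+3)/2$ & $(j+4)/2$ \\
$(j+4)/4$ & $(j+4)/2$ & $(j+2)/2$ \\
\bottomrule
\end{tabular}
\end{center}
These six cells form a cycle of length $6 < 2p$, so $L_B$ is not symbol-Hamiltonian.

We can choose $j$ so that $j, \ldots, j+4$ are nonzero and lie in five different $U$-orbits.
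Indeed, for $0 \le a < b \le 4$ and $u \in U \setminus \{1\}$, the equation $j + b = u(j+a)$ has exactly one solution.
So at most $5 + 10(|U| - 1)$ values of $j$ are excluded, which is less than $p = t|U| + 1$.
For such a $j$, exactly $2^{t-5}$ invariant sets satisfy~\eqref{eq:pattern}, and all of them are proper.
Isotopic squares give isomorphic 1-factorizations, so by Lemma~\ref{lem:isomorphism} at most $t$ of these sets give squares in any one isotopy class.
\end{proof}

\section{Future Work}\label{sec:future}

The construction gives no new orders for the existence conjecture.
The starters $S_B$ can be defined in $\Z_n$ for any odd $n$, but $\theta_B$ preserves every subgroup, so $F_0^B \cup F_d^B$ is disconnected whenever $d$ is a nonzero non-unit.
At a prime for which $-2$ is a primitive root, we obtain only the 1-factorization coming from the cyclic group.
We therefore do not know whether $P(p)$ tends to infinity along all primes.

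For the other primes, the strength of Theorem~\ref{thm:main} depends only on the order of $-2$.
If $p = 2^m - 1 \ge 7$ is a Mersenne prime, then $t = \frac{p-1}{2m}$.
So if there are infinitely many Mersenne primes, then $\log P(p) \ge cp/\log p$ infinitely often, for some constant $c > 0$.
This is the limit of the family $\F_B$, because $2^{|U|} + 1 \ge p$.

It would also be interesting to have a version of Theorem~\ref{thm:growth} for complete graphs.
A starter for $K_{p+1}$ corresponds to a bipartite starter that is the graph of an involution, and $\theta_B$ is an involution only when $B$ is empty.
A different choice on the orbits would thus be needed, together with a substitute for Lemma~\ref{lem:gaps}.

\appendix

\section{Starters of \texorpdfstring{$K_{31,31}$}{K31,31}}\label{app:starters}

For $p = 31$, the three classes of Theorem~\ref{thm:main} are represented by $B = \emptyset$, $U$ and $U \cup 3U$.
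The first has $\theta_B(x) = -x$.
The values of the other two maps at $x = 0, 1, \ldots, 30$ are
\begin{align*}
\theta_{U} \colon\quad
& 0, 2, 4, 28, 8, 26, 25, 24, 16, 22, 21, 20, 19, 18, 17, 30,\\
& 1, 14, 13, 12, 11, 10, 9, 15, 7, 6, 5, 23, 3, 27, 29;\\[1ex]
\theta_{U \cup 3U} \colon\quad
& 0, 2, 4, 6, 8, 26, 12, 14, 16, 22, 21, 20, 24, 18, 28, 30,\\
& 1, 3, 13, 7, 11, 10, 9, 15, 17, 19, 5, 23, 25, 27, 29.
\end{align*}
In each case the factor $F_i^B$ consists of the edges $(x+i, \theta_B(x)+i)$ for $x \in \Z_{31}$.

\end{document}
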